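\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\bbC{\mathbb C}
\newcommand\bbP{\mathbb P}
\newcommand\fg{\mathfrak g}
\newcommand\ff{\mathfrak f}
\newcommand\fs{\mathfrak s}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\fsp{\mathfrak{sp}}
\newcommand\fC{\mathfrak C}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cO{\mathcal O}
\newcommand\cR{\mathcal R}
\newcommand\cV{\mathcal V}
\newcommand\sfQ{\mathsf Q}
\newcommand\sfe{\mathsf e}
\newcommand\tr{\operatorname{tr}}
\newcommand\adj{\operatorname{adj}}
\newcommand\LG{\operatorname{LG}}
\newcommand\Tr{\mathsf{Tr}}
\newcommand\Det{\mathsf{Det}}
\newcommand\SL{\mathrm{SL}}
\newcommand\SO{\mathrm{SO}}
\newcommand\Sp{\mathrm{Sp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
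\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Optimal scalar PDE for the simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every complex simple Lie algebra $\fg$, we give an explicit scalar second-order PDE whose contact symmetry algebra is exactly $\fg$. It has the fewest possible independent variables and, for that number of variables, the lowest possible degree in the minors of the Hessian. One quadratic formula covers $D_\ell,E_6,E_7,E_8$. We also prove the uniqueness conjecture of Alekseevsky, Gutt, Manno and Moreno in type $D$, and find all invariant equations on the adjoint variety in types $B$ and $D$.
\end{abstract}

\maketitle

\section{Introduction}

The problem of exhibiting a simple Lie algebra $\fg$ as the symmetry algebra of a differential equation goes back to the $G_2$ models of Cartan and Engel from 1893. D.~The \cite{The} solved it explicitly for all $\fg\neq\fsl_2$. Outside types $A$ and $C$, his models include a single second-order equation $\mathcal F$ on the adjoint variety $G/P$, given parametrically in terms of a cubic Jordan algebra. In types $A$ and $C$ his models are overdetermined systems, of third order in type $C$.

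Eliminating the parameters from $\mathcal F$ gives a polynomial in the minors of the Hessian $(u_{ij})$. Its degree is $16,42,286$ for $F_4,E_6,E_7$, and exceeds $13000$ for $E_8$. Alekseevsky, Gutt, Manno and Moreno \cite{AGMM} showed that far lower degrees occur, and found the least degree of a $G$-invariant equation on $G/P$. They wrote down equations of this degree in types $A,B,D,G_2$. In types $E$ and $F_4$ they proved existence and uniqueness, without a formula. They conjectured uniqueness in type $D$ and left the count in type $B$ open (see also \cite{BM}). The introduction of \cite{The} asks how these equations are related to the sub-adjoint variety, and for explicit expressions.

Our main result, Theorem \ref{T:main}, gives an optimal explicit model for every $\fg$. Each equation in Table \ref{F:main} has contact symmetry algebra exactly $\fg$. No scalar second-order PDE with this symmetry algebra has fewer than $\nu$ independent variables, and none in $\nu$ variables has degree below $\delta$. These bounds are local, and assume no homogeneity.

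\begin{table}[h]
\[
\begin{array}{|c|c|c|c|}\hline
\fg & \nu & \delta & \text{Equation}\\ \hline\hline
D_\ell\ (\ell\ge4),\ E_6,\ E_7,\ E_8 & 2\ell-4,\ 10,\ 16,\ 28 & 2 & \Tr=0\\ \hline
B_\ell\ (\ell\ge3),\ F_4 & 2\ell-3,\ 7 & 4 & \Det=0\\ \hline
G_2 & 2 & 3 & \text{Cartan's equation \cite[Table 1]{The}}\\ \hline
A_1 & 2 & 1 & (x-y)^2u_{xy}=u^2\\ \hline
A_\ell\ (\ell\ge2) & \ell & 1 & \det(u_{ij})=u^{-\ell-2}\\ \hline
C_2 & 3 & 1 & u_{11}+u_{22}+u_{33}=u^5\\ \hline
C_\ell\ (\ell\ge3) & 2\ell-2 & 1 & \xi^i\xi^ju_{ij}=0\\ \hline
\end{array}
\]
\caption{Optimal scalar PDE. In the last row, $\xi^a=x^a+u_{a'}$ and $\xi^{a'}=x^{a'}-u_a$, where $1\le a\le\ell-1$ and $a'=a+\ell-1$.}
\label{F:main}
\end{table}

The first two rows are built from the quartic that defines the tangential variety of the sub-adjoint variety. Let $W$ be the cubic Jordan algebra attached to $\fg$ in \cite[Table 3]{The}, with cubic form $\fC$ and dual cubic $\fC^*$ as in \cite[Table 6]{The}. Put $n=1+\dim W$, which equals $\nu$. On $V=\bbC^{2n}$, with coordinates $x=(x^0,X)$, $p=(p_0,P)$ and symplectic form $\eta=dx^i\wedge dp_i$, the quartic is
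\begin{equation}\label{E:Q}
\sfQ=(x^ip_i)^2+2p_0\,\fC(X^3)-2x^0\,\fC^*(P^3)-9\,\fC_a(X^2)(\fC^*)^a(P^2).
\end{equation}
Regard $\sfQ$ as a symmetric $4$-linear form. Put $e_i=\partial_{x^i}+u_{ik}\partial_{p_k}\in V$ and $\sfQ_{ijkl}=\sfQ(e_i,e_j,e_k,e_l)$. Define $2n\times2n$ matrices $N_{ij}$ by $\eta(N_{ij}v,w)=\sfQ(e_i,e_j,v,w)$. Then
\begin{align}
\Tr&=\varepsilon^{i_1\cdots i_n}\varepsilon^{j_1\cdots j_n}\tr(N_{i_1j_1}\cdots N_{i_nj_n}),\label{E:Tr}\\
\Det&=\varepsilon^{i_1\cdots i_n}\varepsilon^{j_1\cdots j_n}\varepsilon^{k_1\cdots k_n}\varepsilon^{l_1\cdots l_n}\,\sfQ_{i_1j_1k_1l_1}\cdots\sfQ_{i_nj_nk_nl_n}.\label{E:Det}
\end{align}
The invariance of these expressions is clear. The difficulty is to prove that they do not vanish identically, which is done in \S\ref{S:Tr} and \S\ref{S:Det}. Corollary \ref{C:Phi} describes $\Tr$ through the tangent spaces of the sub-adjoint variety.

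Section \ref{S:inv} also completes the table in \cite[Thm.~1]{AGMM}. The quadratic equation in type $D$ is unique, as conjectured, and the quartic equations in type $B_\ell$ form a space of dimension $\lfloor\ell/3\rfloor$. In both types, the ring of all invariant equations is the ring of invariants of a binary form. We do not determine the corresponding rings for $F_4,E_6,E_7,E_8$. Section \ref{S:models} proves the lower bounds and treats types $A$ and $C$, where the adjoint variety carries no suitable equation.

Several ingredients are not new. For the decomposition of the Pl\"ucker space by Kostant's theorem, and the idea of forming a quartic invariant from $\sfQ$, compare \cite{AGMM}. Formula \eqref{E:Det} is Cayley's first hyperdeterminant. Formula \eqref{E:Tr} was suggested by the characteristic forms of Wolf spaces \cite{Sal}. The $A_\ell$ and $C_2$ entries are the classical affine sphere and Yamabe equations, with their well-known point symmetries. We verify that they have no other contact symmetries, and prove their optimality.

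\section*{Conventions}

All objects are holomorphic, and repeated indices are summed. Roots are labelled as in Bourbaki. We write $\theta$ for the highest root, normalized by $(\theta,\theta)=2$, and $\rho$ for half the sum of the positive roots. The contact grading is $\fg=\fg_{-2}\oplus\dots\oplus\fg_2$, with $\dim\fg_{-1}=2n$. We identify $C_2=B_2$ and $A_3=D_3$, and count them as types $C$ and $A$.

\section{Invariants on the Lagrangian--Grassmannian}\label{S:inv}

In this section $\fg$ is not of type $A$ or $C$. Let $F$ be the semisimple part of $G_0$, with Lie algebra $\ff$, acting on $V=\fg_{-1}$. The $F$-invariant quartics on $V$ are the multiples of $\sfQ$.

\subsection{Invariants of low degree}

The Lagrangian--Grassmannian $\LG(V)$ embeds in $\bbP(\bigwedge^n_0V)$, where the subscript denotes the primitive part. Its Picard group is generated by $\cO(1)$. In the chart $L=\operatorname{span}\{e_i\}$, sections of $\cO(d)$ are polynomials of degree at most $d$ in the minors of $U=(u_{ij})$. Put
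\[
R_d=H^0(\LG(V),\cO(d))^F,\qquad R=\bigoplus_dR_d .
\]
Since $F$ is connected and has no characters, each component of an $F$-invariant hypersurface is cut out by an element of some $R_d$. The expressions \eqref{E:Tr} and \eqref{E:Det} are alternating in two and four copies of the basis $\{e_i\}$. Hence $\Tr\in R_2$ and $\Det\in R_4$.

Identify the Cartan subalgebra of $\ff$ with $\theta^\perp$, so that $\rho$ projects to $\rho_\ff$. For each long root $\beta$ there is a unique Weyl group element $w_\beta$ such that $w_\beta\beta=\theta$ and $w_\beta\rho$ is $\ff$-dominant. These elements form the Hasse diagram of $P$. Let $y_\beta$ be the projection of $w_\beta\rho$ to $\theta^\perp$, and let $V_\beta$ be the irreducible $\ff$-module of highest weight $y_\beta-\rho_\ff$. Write $k(\beta)=(\rho,\beta)$ for the height of the coroot of $\beta$, so $k(\theta)=n+1$.

The number $(\rho-w_\beta\rho,\theta)=n+1-k(\beta)$ is the sum of $(\alpha,\theta)$ over the inversion set of $w_\beta$. Thus $w_\beta$ has length $n+1-k(\beta)$ if $\beta>0$, and length greater than $n$ otherwise. In degree $j\le n$, the cohomology of the Heisenberg algebra $\fg_1\oplus\fg_2$ is $\bigwedge^j_0V$. Kostant's theorem \cite{Kos} therefore gives
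\begin{equation}\label{E:Kostant}
{\textstyle\bigwedge^{n+1-k}_0V}\cong\bigoplus_{\beta\text{ long},\ k(\beta)=k}V_\beta\qquad(1\le k\le n+1).
\end{equation}
These $V_\beta$ are pairwise non-isomorphic. Indeed, $|y_\beta|^2=|\rho|^2-\frac12k(\beta)^2$, so $y_\beta$ determines $k(\beta)$, then $w_\beta\rho$, and then $\beta$.

\begin{prop}\label{P:count}
We have $R_1=0$. In types $D$ and $E$, $\dim R_2=1$. In types $B,F_4,G_2$, $R_2=0$. In types $B$ and $F_4$, also $R_3=0$.
\end{prop}

\begin{proof}
The trivial module is $V_\theta$, so it does not occur in $\bigwedge_0^nV$. Hence $R_1=0$.

Let $\chi_j$ be the character of $\bigwedge^j_0V$. The irreducible $\Sp(V)$-module $H^0(\cO(2))$ corresponds to the partition with two columns of length $n$. By the symplectic Jacobi--Trudi formula \cite[\S24.2]{FH}, its character is
\[
\chi_n^2+\chi_n\chi_{n-2}-\chi_{n-1}^2 .
\]
Each $\bigwedge^j_0V$ is self-dual. So \eqref{E:Kostant} gives $\dim R_2=m_1-m_2$, where $m_k$ is the number of long roots with $k(\beta)=k$.

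Now $m_1$ counts the long nodes of the Dynkin diagram, and $m_2$ counts the bonds having at least one long end. The long nodes form a tree. Hence $m_2=m_1-1$ if $\fg$ is simply laced, and the multiple bond makes $m_2=m_1$ otherwise.

In types $B$ and $F_4$, $n$ is odd and $F$ contains an element acting as $-1$ on $V$. It acts on $R_d$ by $(-1)^{nd}$, so $R_3=0$.
\end{proof}

\subsection{Types $B$ and $D$}\label{S:BD}

Here $V=\bbC^2\otimes\bbC^n$, with the action of $\SL_2\times\SO_n$. In a suitable conformal symplectic basis, $\sfQ$ is a multiple of $\langle x,x\rangle\langle p,p\rangle-\langle x,p\rangle^2$. We use this basis in the present subsection. It gives an equivalent PDE, since a constant change of basis is induced by a contact transformation.

\begin{theorem}\label{T:BD}
Evaluation on $\det(sI+tU)$ is a graded isomorphism from the ring of $\SL_2$-invariants of a binary form of degree $n$ onto $R$. In type $B_\ell$, $\dim R_4=\lfloor\ell/3\rfloor$.
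\end{theorem}

\begin{proof}
Write $L$ as the column span of $\binom AB$. The coefficients of $\det(sA+tB)$ are $\SO_n$-invariant sections of $\cO(1)$, and $\SL_2$ acts on them as on the coefficients of a binary form. In the chart they are the elementary symmetric functions $\sigma_0=1,\sigma_1,\dots,\sigma_n$ of the eigenvalues of $U$. So they satisfy no homogeneous relation.

An $\SO_n$-invariant section of $\cO(d)$ is determined by its values on diagonal $U$. There it is a symmetric polynomial of degree at most $d$ in each eigenvalue, hence a form of degree $d$ in $\sigma_0,\dots,\sigma_n$. Taking $\SL_2$-invariants proves the first claim.

By Hermite reciprocity, $\dim R_4$ is the dimension of the space of degree $n$ invariants of a binary quartic. These invariants form a polynomial ring with generators of degrees $2$ and $3$. For $n=2\ell-3$, the equation $2a+3b=n$ has $\lfloor\ell/3\rfloor$ solutions in non-negative integers.
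\end{proof}

\begin{example}
For $D_4$, the unique quadratic equation is $12\sigma_4-3\sigma_1\sigma_3+\sigma_2^2=0$.
\end{example}

\subsection{The quadratic invariant}\label{S:Tr}

Let $\fg$ be of type $D$ or $E$, so $n$ is even. Write $V_i=V_{\alpha_i}$ and $y_i=y_{\alpha_i}$. Let $\pi_i$ be the projection of $\bigwedge^n_0V=\bigoplus_{i=1}^\ell V_i$ onto $V_i$. Fix a generator $q$ of $R_2$, trivialize $\bigwedge^{2n}V$, and let $\sfe$ be the wedge product of the $e_i$. Define constants $\kappa_i$ by
\[
(\pi_i\sfe)\wedge\sfe=\kappa_i\,q(\sfe).
\]
Every element of $R_2$ is the restriction of an invariant bilinear form on $\bigwedge^n_0V$. By Schur's lemma the left-hand sides span $R_2$, so $\kappa=(\kappa_i)\ne0$.

\begin{lemma}\label{L:HC}
If $I$ is an $F$-invariant form on $\ff$ of degree less than $n$, then $\sum_i\kappa_iI(y_i)=0$. If $I_r(A)=\tr_V(A^r)$, then $\Tr=c\,\bigl(\sum_i\kappa_iI_n(y_i)\bigr)q$ with $c\neq0$.
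\end{lemma}

\begin{proof}
Let $(\cdot,\cdot)$ be a multiple of the Killing form of $\fg$, and define $v\circ w\in\ff$ by $(A,v\circ w)=\eta(Av,w)$ for $A\in\ff$. Put $(v\odot w)z=\eta(v,z)w+\eta(w,z)v$. For the appropriate multiple, the Jacobi identity of $\fg$ says that $(v\circ w-v\odot w)z$ is symmetric in $v,w,z$; see \cite[\S2]{CS}. Thus $\eta((v\circ w-v\odot w)z,z')$ is an invariant quartic. It is nonzero because $\ff\neq\fsp(V)$. After rescaling $\sfQ$, we have
\[
e_i\circ e_j=N_{ij}+S_{ij},\qquad S_{ij}=e_i\odot e_j .
\]

Since $L$ is Lagrangian, $S_{ij}S_{kl}=0$. Also $N_{ij}S_{kl}$ is the sum of a term symmetric in $i,k$ and a term symmetric in $j,l$. By cyclicity of the trace, \eqref{E:Tr} is therefore unchanged if each $N_{ij}$ is replaced by $e_i\circ e_j$. Write $I_n=\sum_sc_s(A_s,\cdot)^n$ with $A_s\in\ff$. Then
\begin{equation}\label{E:Trdet}
\Tr=n!\sum_sc_s\det\bigl(\eta(A_se_i,e_j)\bigr).
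\end{equation}

Let $z\in U(\ff)$ have filtration degree less than $n$. Every term in the Leibniz expansion of $z\sfe$ retains a factor $e_i$, so $(z\sfe)\wedge\sfe=0$. In the same way, $(A^n\sfe)\wedge\sfe$ is a fixed nonzero multiple of $\det(\eta(Ae_i,e_j))$.

By Harish-Chandra's theorem, an invariant form $I$ is the symbol of a central element $z\in U(\ff)$ of the same degree that acts on each $V_i$ by $I(y_i)$. For this element, $(z\sfe)\wedge\sfe=\sum_i\kappa_iI(y_i)\,q(\sfe)$. Both claims follow, the second from \eqref{E:Trdet}.
\end{proof}

\begin{theorem}\label{T:Tr}
In types $D$ and $E$, $\Tr$ spans $R_2$, and every $\kappa_i$ is nonzero.
\end{theorem}

\begin{proof}
\emph{Type $D_\ell$.} Here $n=2\ell-4$ and $\rho=(\ell-1,\dots,1,0)$. Use coordinates $(c;b_1,\dots,b_{\ell-2})$ on $\theta^\perp$ in which the weights of $V$ are $\pm c\pm b_k$. At $y_i$ we have $c=c_i$, where $c_i=\ell-i-\frac12$ for $i<\ell$ and $c_\ell=\frac12$. Up to sign, the $b_k$ are the entries of $\rho$ other than $c_i\pm\frac12$.

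The Pfaffian $b_1\cdots b_{\ell-2}$ vanishes at $y_1,\dots,y_{\ell-2}$, and has opposite nonzero values at $y_{\ell-1}$ and $y_\ell$. So Lemma \ref{L:HC} gives $\kappa_{\ell-1}=\kappa_\ell$. It also gives $\sum\kappa_ic_i^{2r}=0$ for $0\le r<\ell-2$. There are $\ell-1$ distinct values $c_i^2$. By Vandermonde's determinant, all $\kappa_i$ are nonzero and $\sum\kappa_ic_i^n\ne0$.

Finally, $I_n(y_i)$ is the value at $c=c_i$ of
\[
2\sum_{j=0}^{\ell-1}\bigl((c+j)^n+(c-j)^n\bigr)-2\bigl((2c+\tfrac12)^n+(2c-\tfrac12)^n+2^{1-n}\bigr).
\]
This is an even polynomial of degree $n$ with leading coefficient $4(\ell-2^n)\ne0$. Hence $\Tr\ne0$.

\emph{Type $E_\ell$.} Here $n+1=11,17,29$ is prime, and we compute modulo $n+1$. The weights of $V$ are the restrictions of the roots $\gamma$ with $(\gamma,\theta)=1$. Applying $w_{\alpha_i}^{-1}$ shows that their values at $y_i$ are the numbers $\operatorname{ht}(\gamma)-\frac12$, where now $(\gamma,\alpha_i)=1$. The involution $\gamma\mapsto\alpha_i-\gamma$ changes the sign of this value. For $0\le m\le n$, put
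\[
a_m=\sum_i\kappa_i\cdot\#\{\gamma:\ \operatorname{ht}(\gamma)=m+1,\ \gamma-\alpha_i\text{ is a root}\}.
\]
Then
\[
\sum_i\kappa_iI_{2r}(y_i)=2^{1-2r}M_r,\qquad\text{where } M_r=\sum_{m=0}^na_m(2m+1)^{2r}.
\]
By Lemma \ref{L:HC}, $\sum\kappa_i=0$ and $M_r=0$ for $r<n/2$. We must show $M_{n/2}\neq0$.

For $E_6$ we also have $\kappa_1=\kappa_6$ and $\kappa_3=\kappa_5$. Indeed, the diagram automorphism permutes the $y_i$ and acts on $\theta^\perp$ as duality for $\ff=\fsl_6$. So $\pi_1,\pi_3$ are adjoint to $\pi_6,\pi_5$ under the symmetric wedge pairing.

Suppose $M_{n/2}=0$. All these linear equations have integer coefficients, so they have a primitive integer solution $\kappa$. Modulo $n+1$, the numbers $(2m+1)^2$ are distinct for $0\le m\le n/2$, and are unchanged by $m\mapsto n-m$. By Vandermonde's determinant,
\begin{equation}\label{E:cong}
a_m+a_{n-m}\equiv0\pmod{n+1}.
\end{equation}
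Table \ref{F:roots} lists the first of these linear forms, read off from the lowest and highest roots. Adjoin the form $\sum\kappa_i$, and for $E_6$ substitute $\kappa_6=\kappa_1$, $\kappa_5=\kappa_3$. The resulting square systems have determinants $\pm20,\pm2,\pm23$ respectively. These are prime to $11,17,29$. Thus $\kappa\equiv0$, contradicting primitivity. Hence $\Tr\neq0$.

It follows that the equations without $M_{n/2}=0$ have a one-dimensional solution space. So we may scale $q$ to make $\kappa$ a primitive integer vector. Modulo $n+1$, the equations $M_r=0$ for $r<n/2$ determine the sums $a_m+a_{n-m}$ up to a common factor. All these sums are equal, because the $2r$-th powers of all residues add up to zero for $2r<n$. Together with $\sum\kappa_i=0$, this makes $\kappa$ congruent to a nonzero multiple of the vector in the last row of Table \ref{F:roots}. That vector has no zero entry.
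\end{proof}

\begin{table}[h]
\[
\begin{array}{|c|c|c|c|}\hline
m & E_6 & E_7 & E_8\\ \hline\hline
0 & 000000+010000 & 0000000+1000000 & 00000000+00000001\\
1 & 112321+000100 & 1123221+0010000 & 11232221+00000010\\
2 & 122221+001010 & 1222311+0001000 & 12223211+00000100\\
3 & & 2321221+0100100 & 23213211+00001000\\
4 & & 2321122+0100110 & 23221221+00010000\\
5 & & 3212022+0101011 & 33220222+01100000\\
6 & & & 32221122+11100000\\ \hline
\kappa & (6,1,1,7,1,6) & (1,1,10,2,10,1,9) & (1,16,2,3,17,2,16,1)\\ \hline
\end{array}
\]
\caption{The forms $a_m+a_{n-m}$. The $i$-th digit is the coefficient of $\kappa_i$.}
\label{F:roots}
\end{table}

Let $\cV\subset\bbP(V)$ be the sub-adjoint variety. Its affine tangent spaces $\widehat T_l\cV$ are Lagrangian. They form the system $(u_{ij})=\mathsf E(t)$, $t\in W$, denoted $\mathcal E$ in \cite[Table 2]{The}. The polynomial
\[
\Phi_U(t)=\det\bigl(U-\mathsf E(t)\bigr)
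\]
represents a section of the line bundle $\mathcal L=\bigwedge^n(\widehat T\cV)^*$ on $\cV$. It vanishes at those $l$ for which $\widehat T_l\cV\cap L\neq0$.

\begin{cor}\label{C:Phi}
In types $D$ and $E$, the space $H^0(\cV,\mathcal L)$ has a nonzero $F$-invariant quadratic form, unique up to scale. The equation $\Tr=0$ says that $\Phi_U$ is null for this form.
\end{cor}

\begin{proof}
The line $\bigwedge^n\widehat T_l\cV$ is stabilized by a parabolic subgroup of $F$, so it generates one of the $V_i$. The tangent spaces at the highest and lowest weight lines are transverse. Hence the wedge pairing is nondegenerate on $V_i$, and the other summands are orthogonal to $V_i$. By Borel--Weil, this pairing identifies $V_i$ with $H^0(\cV,\mathcal L)$, and $\pi_i\sfe$ with $\pm\Phi_U$. Now $(\pi_i\sfe)\wedge(\pi_i\sfe)=\kappa_iq(\sfe)$ and $\kappa_i\ne0$.
\end{proof}

\subsection{The quartic invariant}\label{S:Det}

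We evaluate $\Det$ using anticommuting variables. To each linear coordinate $v$ on $L$, attach four such variables $v^1,\dots,v^4$. For a quartic monomial put
\[
[v_1v_2v_3v_4]=\varepsilon_{abcd}\,v_1^av_2^bv_3^cv_4^d,
\]
and extend linearly. These brackets are symmetric in their arguments and commute with one another. Let $\int dv$ extract the coefficient of $v^1v^2v^3v^4$, and let $\int$ do this for all coordinates. Expanding \eqref{E:Det} shows that $\Det(L)$ is a nonzero multiple of $\int\exp[\sfQ|_L]$. Only products in which each coordinate occurs exactly four times contribute.

Let $w,w'$ be coordinates other than $v$, and let $G_k(v)$ be homogeneous of degree $k$ in the $v^a$. Contracting two $\varepsilon$ symbols gives
\begin{equation}\label{E:rules}
\begin{gathered}
\int[v^4]\,dv=24,\qquad\int[v^3w]\,G_1(v)\,dv=-6G_1(w),\\
\int[v^2ww']\,G_2(v)\,dv=2\,\partial_\sigma\partial_\tau G_2(\sigma w+\tau w').
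\end{gathered}
\end{equation}
In particular, $\int[v^2ww'][v^2zz']\,dv=4[ww'zz']$. So a cycle $[v_1^2v_2^2][v_2^2v_3^2]\cdots[v_m^2v_1^2]$, $m\ge2$, has integral $4^{m-1}\cdot24$.

\begin{theorem}\label{T:Det}
In types $B$ and $F_4$, $\Det\ne0$.
\end{theorem}

\begin{proof}
In type $B$, use the basis of \S\ref{S:BD} and take $U$ diagonal with distinct real entries $\lambda_i$. Then $\sfQ|_L=\sum_{i<j}(\lambda_i-\lambda_j)^2(x^i)^2(x^j)^2$. Each contributing term is a product of cycles with positive coefficient, and such terms exist. So $\Det(L)\neq0$.

For $F_4$, identify $W$ and $W^*$ with symmetric $3\times3$ matrices by the trace form. Then $\fC=\det$ and $\fC^*=4\det$, and \eqref{E:Q} becomes
\[
\sfQ(\alpha,r,\beta,s)=(\alpha\beta+\tr rs)^2+2\beta\det r-8\alpha\det s-4\tr(\adj r\,\adj s).
\]
Let $L$ be the Lagrangian subspace on which $\beta=\alpha$, $s=\operatorname{diag}(s_1,s_2,s_3)$, and $r$ has zero diagonal. Write $r_i$ for the $(j,k)$-entry of $r$, where $\{i,j,k\}=\{1,2,3\}$. Then
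\[
\sfQ|_L=\alpha^4+4\alpha r_1r_2r_3-8\alpha s_1s_2s_3+4r_1^2s_2s_3+4r_2^2s_1s_3+4r_3^2s_1s_2 .
\]
Counting degrees, only two products contribute. Their multiplicities are $(1,0,0,2,2,2)$ and $(0,2,2,1,1,1)$.

In the first product, integrating over the $r_i$ leaves a $3$-cycle in the $s_i$. Its contribution is
\[
8^3\cdot24\cdot4^3\cdot(4^2\cdot24)=2^{19}\cdot576 .
\]

The second product has coefficient $8\cdot32\cdot4^3=2^{14}$. By \eqref{E:rules}, integrating over $r_i$ gives a factor $2$ and distributes $s_j,s_k$ between the two copies of $[\alpha r_1r_2r_3]$ in both ways. So its contribution is $2^{17}(2X+6Y)$, where
\[
X=\int[\alpha s_1s_2s_3]^4,\qquad Y=\int[\alpha s_1^2s_2][\alpha s_3^2s_2][\alpha s_1s_2s_3]^2 .
\]
Integrating over $s_1$ and then $s_3$ gives
\[
Y=8\int\bigl([\alpha^3s_2][\alpha s_2^3]+[\alpha^2s_2^2]^2\bigr)=8(-144+96)=-384 .
\]
The product $[\alpha s_1^2s_3][\alpha s_1s_2s_3]^3$ has degree five in $s_1$, so it vanishes. Applying the derivation $s_2^a\,\partial/\partial s_1^a$ and integrating gives $2X+3Y=0$, so $X=576$. The second contribution is thus $-2^{18}\cdot576$, and the total is $2^{18}\cdot576\ne0$.
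\end{proof}

\section{Optimal models}\label{S:models}

\subsection{Contact symmetries}

Let $J^k=J^k(\bbC^m,\bbC)$, and let $\cC$ be the contact distribution on $J^1$. The fibres of $J^2\to J^1$ are charts in the Lagrangian--Grassmannians of $\cC$.

\begin{defn}
A \emph{scalar PDE} in $m$ variables is a smooth hypersurface $\cR$ in an open subset of $J^2$ on which the projection to $J^1$ is a submersion. It \emph{realizes} $\fg$ if, at every point of $\cR$, the germs of contact vector fields tangent to $\cR$ form a Lie algebra isomorphic to $\fg$. Its \emph{degree} is the least $d$ such that each fibre lies in the zero set of a nonzero section of $\cO(d)$, and is infinite if there is no such $d$.
\end{defn}

The degree is a contact invariant. An equation $H=0$ stands for the part of its zero set where some $\partial H/\partial u_{ij}$ is nonzero.

\begin{theorem}\label{T:main}
Let $\fg$ be any complex simple Lie algebra, and let $\nu,\delta$ be as in Table \ref{F:main}.
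\begin{enumerate}
\item The equation in Table \ref{F:main} realizes $\fg$. It has $\nu$ variables and degree $\delta$.
\item A scalar PDE realizing $\fg$ has at least $\nu$ variables. If it has exactly $\nu$, then its degree is at least $\delta$.
\item Suppose $\fg$ is not of type $A$ or $C$. Near a general point, a realization with $\nu$ variables and degree $\delta$ is contact equivalent to $H=0$ for some $H\in R_\delta$. Moreover $\dim R_\delta=1$, except that $\dim R_\delta=\lfloor\ell/3\rfloor$ in type $B_\ell$.
\end{enumerate}
\end{theorem}

In (3), the equality $\dim R_\delta=1$ for $F_4$ and $G_2$ is quoted from \cite[Thm.~1]{AGMM}. The proof of the theorem occupies the rest of the paper.

Suppose $\fg$ acts faithfully by contact vector fields on a connected open set $M\subset J^1$. Let $\widehat M$ be the bundle of nonzero covectors annihilating $\cC$. It is a symplectic manifold of dimension $2m+2$, with symplectic form $\omega$ and Euler field $e$. The moment map $\mu:\widehat M\to\fg^*\cong\fg$, given by $\mu(y)(S)=y(S)$, is equivariant and not identically zero.

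\begin{lemma}\label{L:moment}
The adjoint orbit $O$ through $\mu(y)$ has dimension at most $2m+2$. If equality holds, then $O$ is nilpotent, and $\mu$ induces a local equivariant contact equivalence $M\to\bbP(O)$ near the image of $y$.
\end{lemma}

\begin{proof}
We have $\omega(S_y,S'_y)=\pm\mu(y)([S,S'])$. So the rank of $\omega$ on $\fg\cdot y$ is $\dim O$, which gives the bound. In the case of equality, $\fg\cdot y=T_y\widehat M$, and $\mu$ is a local biholomorphism onto $O$. Then $\mu(y)=\mu_*e\in[\fg,\mu(y)]$, so $\mu(y)$ is nilpotent. On both $M$ and $\bbP(O)$, the contact hyperplane consists of the values of those $S\in\fg$ with $\mu(y)(S)=0$.
\end{proof}

Every nonzero orbit has dimension at least $2n+2$. The minimal orbit $O_{\min}$ is the only nilpotent orbit of this dimension, and $\bbP(O_{\min})=G/P$; see \cite{CM}. Thus:
\begin{equation}\label{E:min}
m\ge n,\text{ and if }m=n\text{, then near a general point the action is that on }G/P .
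\end{equation}

For a Legendrian distribution $\Pi\subset\cC$, let $\Sigma(\Pi)$ be the equation $L\cap\Pi\ne0$. It is the hyperplane section defined by the Pl\"ucker vector of $\Pi$, so it determines $\Pi$. If $\Pi$ is integrable, then it is locally the vertical distribution of $J^1\to J^0$, and all point transformations preserve it. In that case $\Sigma(\Pi)$ has infinite-dimensional symmetry algebra. Every scalar PDE with $m=1$ is of this form.

For direct computations we use generating functions $f(x^i,u,u_i)$ of contact vector fields. Such a field is a symmetry if and only if $f$ satisfies the linearized equation \cite{Olv}. With $X_i=\partial_{x^i}+u_i\partial_u$, $A_{ij}=X_iX_jf$ and $B_i^k=X_if_{u_k}$, the total derivatives are
\begin{equation}\label{E:DD}
D_iD_jf=A_{ij}+u_{ik}B^k_j+u_{jk}B^k_i+f_{u_ku_l}u_{ik}u_{jl}+f_uu_{ij}+f_{u_k}u_{ijk}.
\end{equation}

\subsection{Types $B,D,E,F,G$}

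The next statement is known from \cite{The,AGMM}. We include its short proof.

\begin{prop}\label{P:exact}
If $H\in R_d$ cuts out a reduced irreducible hypersurface of $\LG(V)$, then $H(u_{ij})=0$ realizes $\fg$.
\end{prop}

\begin{proof}
The framing $\{X_i,\partial_{u_i}\}$ identifies each contact space with $V$. A contact vector field $S$ acts on this framing by a function $a_S$ with values in $\mathfrak{csp}(V)$. By \cite[Thm.~3.3]{The}, the germs $S$ for which $a_S$ takes values in $\fg_0$ form a Lie algebra isomorphic to $\fg$.

Since $H$ has constant coefficients and is irreducible, $S$ is a local symmetry if and only if $a_S$ takes values in the stabilizer of $\{H=0\}$. This stabilizer contains $\fg_0=\bbC\oplus\ff$. It is a proper subalgebra, because $\Sp(V)$ is transitive on $\LG(V)$. As $\ff\subset\fsp(V)$ is maximal \cite[Lemma 2.3]{The}, the stabilizer is $\fg_0$.
\end{proof}

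\begin{proof}[Proof of Theorem \ref{T:main} outside types $A$ and $C$]
Here $\nu=n$. By Proposition \ref{P:count}, $R_d=0$ for $0<d<\delta$. Hence each nonzero element of $R_\delta$ is reduced and irreducible. The equation in Table \ref{F:main} is such an element, by Theorems \ref{T:Tr} and \ref{T:Det}, or by \cite[Table 1]{The} for $G_2$. Proposition \ref{P:exact} gives (1).

By \eqref{E:min}, a realization has at least $n$ variables. If it has exactly $n$, then near a general point it is a $\fg$-invariant PDE over $G/P$. Its fibre is a germ of $\ff$-invariant hypersurface in $\LG(V)$. If the degree is $d<\infty$, then the Zariski closure of this germ is an $F$-invariant hypersurface of degree at most $d$. So $d\ge\delta$. If $d=\delta$, the fibre is cut out by some $H\in R_\delta$, and it determines the PDE because $\fg$ is transitive on $G/P$. The dimensions in (3) come from Proposition \ref{P:count}, Theorem \ref{T:BD} and the two cases quoted from \cite{AGMM}.
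\end{proof}

In types $A$ and $C$ we have $\delta=1$. So it remains to compute the symmetry algebras and to bound the number of variables.

\subsection{Type $A$}

Let $\Pi_0=\operatorname{span}\{X_i\}$ and $\Pi_\infty=\operatorname{span}\{\partial_{u_i}\}$. Both are integrable.

\begin{prop}
A realization of $A_\ell$ has at least $\max(2,\ell)$ variables, and the equations in Table \ref{F:main} realize $A_\ell$.
\end{prop}

\begin{proof}
We have already excluded $m=1$. For $\ell\geq2$, \eqref{E:min} gives $m\ge n=\ell-1$. If $m=n$, the action is locally the projective action on $J^1$. The isotropy acts on the fibre $\{U\}$ of $J^2$ through all congruences $U\mapsto g^\top Ug$, with open orbit $\det U\ne0$. So an invariant PDE lies in $\Sigma(\Pi_0)\cup\Sigma(\Pi_\infty)$, and has infinite-dimensional symmetry algebra at a general point. This proves the bound.

\emph{The case $\ell\ge2$.} By \eqref{E:DD}, the symmetry condition for $\det U=u^{-\ell-2}$ is
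\begin{equation}\label{E:linA}
\tr(U^{-1}A)+f_{u_ku_l}u_{kl}+2\tr B+\ell f_u+(\ell+2)\frac{f-u_kf_{u_k}}{u}=0 .
\end{equation}
We claim that every symmetry preserves $\Pi_0$ and $\Pi_\infty$, that is, $A=0$ and $f_{u_ku_l}=0$.

For $\ell\ge3$ (compare \cite{IM}), substitute $U^{-1}=u^{\ell+2}\adj U$. Then \eqref{E:linA} is a polynomial in $U$ of degree at most $\ell-1$. It is divisible by the irreducible polynomial $\det U-u^{-\ell-2}$, so it vanishes identically. Its parts of degrees $\ell-1$ and $1$ give the claim.

Before treating $\ell=2$, we show that the claim suffices. The vector fields preserving $\Pi_0$ and $\Pi_\infty$ are the point symmetries of $u_{ij}=0$. By \cite[\S3.8.1]{The}, their generating functions are spanned by
\[
1,\quad x^i,\quad u,\quad u_i,\quad x^iu_j,\quad uu_i,\quad x^i(u-x^ju_j),\quad u(u-x^ju_j).
\]
Substitution shows that the solutions of \eqref{E:linA} in this span are the combinations of
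\begin{equation}\label{E:sl}
u_i,\qquad(\ell+1)x^iu_j-\delta^i_ju,\qquad x^i(u-x^ju_j).
\end{equation}
These span $\fsl_{\ell+1}$.

Now let $\ell=2$. The algebra \eqref{E:sl} is transitive on $\{u\ne0\}$. At the point $x^i=u_i=0$, $u=1$, its isotropy is $\fsl_2$, and
\[
\fsl_3=\fsl_2\oplus\bbC Z\oplus\Pi_0\oplus\Pi_\infty .
\]
Here $Z$ spans the centre of $\mathfrak{gl}_2$ and has opposite nonzero eigenvalues on the abelian subalgebras $\Pi_0$ and $\Pi_\infty$.

The Monge--Amp\`ere equation determines its two characteristic distributions
\[
\cC_\pm=\operatorname{span}\{X_1\pm k\partial_{u_2},\ X_2\mp k\partial_{u_1}\},\qquad k^2=-u^{-4}.
\]
They are non-isotropic, and are the graphs of two opposite maps $\Pi_0\to\Pi_\infty$. Since $[\Pi_0,\Pi_\infty]\subset\fsl_2\oplus\bbC Z$, their derived distributions are $\cC_\pm\oplus\bbC Z$. These intersect in $\bbC Z$. Bracketing with a section of this line field gives tensorial maps $\cC_\pm\to TM/(\cC_\pm\oplus\bbC Z)\cong\cC_\mp$. Together these maps form $\operatorname{ad}Z|_\cC$, up to scale. So the equation determines the eigenspaces $\Pi_0,\Pi_\infty$, and the claim follows.

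\emph{The case $\ell=1$.} Put $h=u^2/(x-y)^2$, $p=u_x$ and $q=u_y$. The symmetry condition is $D_xD_yf=h_uf$ on $u_{xy}=h$. The coefficients of $u_{xx}u_{yy}$, $u_{xx}$ and $u_{yy}$ give
\[
f_{pq}=0,\qquad f_{py}+qf_{pu}+hf_{pp}=0,\qquad f_{qx}+pf_{qu}+hf_{qq}=0 .
\]
Differentiating the second equation by $q$ and then by $u$ gives $f_{pu}=f_{pp}=f_{py}=0$. The third is treated in the same way. Hence $f=a(x)p+b(y)q+\varphi(x,y,u)$.

The terms in $p,q$ now give $\varphi=cu+\psi(x,y)$ with $c$ constant. The terms of degrees $1$ and $2$ in $u$ give $\psi=0$ and
\[
(x-y)(a'+b'-c)=2(a-b).
\]
Applying $\partial_x\partial_y$ yields $a''(x)=b''(y)$, so $a$ and $b$ are polynomials of degree at most two. The identity is then polynomial, and forces $a=b$ and $c=0$. The resulting functions $a(x)u_x+a(y)u_y$ are symmetries, and span $\fsl_2$.
\end{proof}

\subsection{Type $C$}

Let $\fg=\fsp_{2n+2}$, where $n=\ell-1\ge1$. Consider
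\[
M_C=\{([v],[w])\in\bbP^{2n+1}\times\bbP^{2n+1}:\ w\in v^\perp,\ [v]\ne[w]\}.
\]
Sending $([v],[w])$ to the point $[v]$ with the hyperplane $w^\perp$ makes $M_C$ an open subset of $\bbP T^*\bbP^{2n+1}$. It carries three invariant Legendrian distributions: $\Pi_0=\{\delta w=0\}$, $\Pi_\infty=\{\delta v=0\}$ and
\[
\Pi=\{\delta v\in\langle v,w\rangle,\ \delta w\in\langle v,w\rangle^\perp\}.
\]

Take an affine chart in which the contact form of $\bbP^{2n+1}$ is $du+\sum_a(x^adx^{a'}-x^{a'}dx^a)$. On the hyperplane $du=u_idx^i$, this form equals the contraction of $\sum_a dx^a\wedge dx^{a'}$ with the vector $\xi$ of Table \ref{F:main}. So $M_C=\{\xi\ne0\}$ in this chart, and the line $\langle v,w\rangle$ has direction $\xi^iX_i$. The distribution $\Pi$ is spanned by $\xi^iX_i$ and the vectors $\zeta_j\partial_{u_j}$ with $\zeta_j\xi^j=0$. Hence $\Sigma(\Pi)$ is the equation $\xi^i\xi^ju_{ij}=0$.

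\begin{prop}
The equations in Table \ref{F:main} realize $C_\ell$.
\end{prop}

\begin{proof}
Let $\ell\ge3$. The map $([v],[w])\mapsto([v]\subset\langle v,w\rangle)$ from $M_C$ to $C_\ell/P_{1,2}$ has one-dimensional fibres. The distribution $\Pi$ is the preimage of the standard distribution $\cD$, given by the degree $-1$ part of the corresponding grading.

By Yamaguchi's theorem \cite[Thm.~5.3, Cor.~5.4]{Yam}, the local symmetries of the standard distribution on a flag variety of a simple group form its Lie algebra. The exceptions are $|1|$-gradings, contact gradings, $A_\ell/P_{1,i}$ and $C_\ell/P_{1,\ell}$. So the local symmetry algebra of $\cD$ is $\fg$. In particular $\cD$ has no Cauchy characteristics, and the fibres of our map are the Cauchy characteristics of $\Pi$.

A symmetry of $\Sigma(\Pi)$ preserves $\Pi$, so it projects to a symmetry of $\cD$. If the projection vanishes, then the symmetry is a contact field lying in $\cC$, hence zero. Since $\fg$ preserves $\Pi$, the symmetry algebra is $\fg$.

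For $C_2$, the condition is $\sum_iD_iD_if=5u^4f$ on $\tr U=u^5$. Squares of trace-free symmetric $3\times3$ matrices span all symmetric matrices. So the terms of \eqref{E:DD} quadratic in $U$ give $f_{u_ku_l}=0$. The linear terms then show that $f=\varphi(x,u)-\zeta^k(x)u_k$ with $\zeta$ a conformal Killing field.

The equation is conformally invariant, so each such $\zeta$ lifts to a symmetry. After subtracting this lift, $f=\varphi(x,u)$. The terms in $u_i$ give $\varphi=cu+b(x)$ with $c$ constant. What remains is $\Delta b=4cu^5+5bu^4$, so $b=c=0$. The symmetry algebra is $\mathfrak{so}_5\cong\fsp_4$.
\end{proof}

\begin{prop}
A realization of $C_\ell$ has at least $\max(3,2\ell-2)$ variables.
\end{prop}

\begin{proof}
Suppose there is a realization with $m<2n$, or with $n=1$ and $m=2$. The orbits other than $0$ and $O_{\min}$ have dimension at least $4n+2$. The only nilpotent orbit of this dimension consists of the elements $v\odot w$ with $([v],[w])\in M_C$; see \cite{CM}.

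\emph{Case 1: $\mu$ takes values in $O_{\min}\cup\{0\}$.} Let $y$ be a general point of $\widehat M$, lying over $x\in M$, and put $T=\fg\cdot y$. The rank of $d\mu$ is $\dim T$. Hence $T$ maps isomorphically onto the tangent space of $O_{\min}=(\bbC^{2n+2}\setminus0)/\pm1$. So $T\cong\bbC^{2n+2}$ is symplectic, and $\fg_y$ is the stabilizer of a vector $v\in\bbC^{2n+2}$. The orbits near $y$ form a foliation, so $\fg_y$ acts trivially on $T^\perp\cong T_y\widehat M/T$.

Take a Levi factor $\fs\cong\fsp_{2n}$ of $\fg_y$. As an $\fs$-module, $\cC_x=e^\perp/\bbC e$ is an orthogonal sum $\bbC^{2n}\oplus K$, where $K$ is trivial of dimension $2k$ and $k=m-n$.

If a Lagrangian $L$ satisfies $L\cap K=0$, then it projects injectively to $\bbC^{2n}$ and onto $K$. By Witt's theorem, $\Sp_{2n}$ is transitive on such $L$. The remaining $L$ form a set of dimension at most
\[
(2k-1)+\binom m2=\binom{m+1}2-(n-k+1).
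\]
If $m<2n$, this set has codimension at least two. So there is no $\fs$-invariant hypersurface, a contradiction.

Suppose $n=k=1$. The only $\fs$-invariant hypersurface is $\{L\cap K\ne0\}$. This nondegenerate Monge--Amp\`ere equation determines the pair $K,K^\perp$, so $\fg_y$ must preserve $K$.

Write $e=e'+e''\in T\oplus T^\perp$. The fibres of $\mu$ are symplectic surfaces with tangent spaces $T^\perp$. On them, $\iota_{e''}\omega$ is a primitive of $\omega$, so $e''\ne0$ at a general point. Choose an $\fs$-fixed vector $a\in T$ that is not orthogonal to $v$. Since $e''\neq0$, there is $b\in T^\perp$ with $a+b\in e^\perp$, and $a+b$ represents an element of $K$. For $0\ne w\in\bbC^{2n}$, the element $v\odot w\in\fg_y$ sends it to a nonzero multiple of $w$. So $K$ is not preserved, a contradiction.

\emph{Case 2: $\mu$ takes other values.} By Lemma \ref{L:moment}, $n=1$ and $m=2$. The same lemma applies to $M_C$, so the action is locally that on $M_C$.

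The isotropy preserves $\Pi_0$ and $\Pi_\infty$, so it acts linearly on the symmetric forms $U$ on $\Pi_0\cong w^\perp/v$. Choose a basis $w,t$ of this plane, where $t$ is dual to $v$. The element $v\odot w$ acts by a nonzero nilpotent sending $t$ to a multiple of $w$. The torus scaling $v,w$ by $a,b$ acts on $U(w,w)$ and $U(t,t)$ with the independent weights $ab^{-3}$ and $a^3b^{-1}$. So the isotropy acts through a full Borel subgroup of $\mathrm{GL}_2$, with open orbit $U(w,w)\det U\ne0$.

An invariant PDE therefore lies in $\Sigma(\Pi_0)\cup\Sigma(\Pi_\infty)\cup\Sigma(\Pi)$. For $n=1$ we have $\langle v,w\rangle^\perp=\langle v,w\rangle$, so $\Pi$ is tangent to the fibres of $([v],[w])\mapsto\langle v,w\rangle$. Thus all three distributions are integrable, and the symmetry algebra is infinite-dimensional at a general point. This contradiction completes the proof of the proposition, and of Theorem \ref{T:main}.
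\end{proof}

\end{document}
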